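# A sieve-free proof of Pollack's theorem on small prime character nonresidues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pollack proved that every nonprincipal Dirichlet character to a large modulus $m$ has more than $m^{\kappa(\varepsilon)}$ prime nonresidues up to $m^{1/(4\sqrt e)+\varepsilon}$. We give a short proof that uses only Burgess's bound for cubefree moduli, Mertens' estimates, and Fourier inversion for one fixed bump function. The same argument gives Pollack's refinement for characters of large order and for subgroups.

## 1. Introduction

A prime $p$ is a *nonresidue* of a Dirichlet character $\chi$ if $\chi(p)\notin\{0,1\}$. The main theorem of Pollack's paper [P] is the following.

**Theorem 1.** *For each $\varepsilon>0$ there are $m_0$ and $\kappa>0$ with the following property. If $m>m_0$, then every nonprincipal character modulo $m$ has more than $m^\kappa$ prime nonresidues $p\le m^{\frac1{4\sqrt e}+\varepsilon}$.*

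Let $\rho$ be Dickman's function. It is continuous and decreases strictly from $1$ to $0$ on $[1,\infty)$. For $k\ge2$, define $u_k>1$ by $\rho(u_k)=1/k$. In particular $u_2=\sqrt e$.

**Theorem 2.** *For each $\varepsilon>0$ and $k_0\ge2$ there are $m_0$ and $\kappa>0$ with the following property. If $m>m_0$ and $U\le(\mathbf Z/m\mathbf Z)^\times$ has index at least $k_0$, then more than $m^\kappa$ primes $p\le m^{\frac1{4u_{k_0}}+\varepsilon}$ satisfy $p\nmid m$ and $p\bmod m\notin U$.*

The case $U=\ker\chi$ is [P, Theorem 1.2]. The subgroup form is stated in [P], with the details left to the reader. Pollack's separate theorem on prime *residues* is not considered here.

### Previous work

The exponent $1/(4\sqrt e)$ for the least nonresidue comes from Vinogradov's method and Burgess's estimates [B1]. Norton [N] extended it to all moduli. Bourgain and Lindenstrauss [BL, Theorem 5.1] used a sieve to find a power of $m$ many prime quadratic nonresidues up to $m^{1/4+\varepsilon}$. Later work includes explicit bounds for the first few prime nonresidues [MMRW] and an approach to quadratic nonresidues through $L'/L$ [Z].

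The simplest earlier proof of Theorem 1 known to me is Pollack's. It uses:

- the fundamental lemma of the sieve;
- Tenenbaum's theorem [T] on smooth numbers coprime to a given integer;
- the asymptotic formula for smooth numbers;
- Norton's form of the Burgess bound, including the case $r=3$ for arbitrary moduli.

It proves two intermediate theorems and combines them according to the order of $\chi$.

In 2026, a zero-free half-plane for all Dirichlet $L$-functions appeared [O], and a proof of the generalized Riemann hypothesis was announced (see [L]). By the explicit formula, either gives much stronger conclusions than Theorem 1. That route rests on a far deeper theorem, and we do not use it.

### What is new

The contribution is the proof. Our proof of Theorem 1 needs no sieve theorem, no smooth-number estimate, and no separate treatment of small and large orders. Its only deep input is the classical cubefree Burgess bound, which is a special case of the bound used in [P].

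The idea is to *reset $\chi$ to $1$ at the small primes*, instead of sieving out the small nonresidues. Vinogradov's argument shows at once that the reset function has a large mean value. Lemma 3 compares two Euler products and shows that, if few primes were changed, this contradicts Burgess's bound.

The proof also shows that the primes counted in either theorem satisfy
$$\sum_p \frac{\log p}{p}\gg\log m .$$

Several devices are borrowed. Separating the small primes into an Euler product is the idea behind the structure theorem of Granville and Soundararajan [GS]. The Fourier expansion of $e^uW(u)$ is used as in [GT, Appendix D] and [Po, Lemma 4.1]. The averaging over characters in §5 goes back to Vinogradov and Davenport–Erdős [DE], and is also used in [P].

### Results used

**Mertens' estimates** (see [MV, Theorem 2.7]). For $1<A\le B$,
$$\sum_{p\le A}\frac{\log p}{p-1}\ll\log A,\qquad \sum_{A<p\le B}\frac1{p-1}\le\log\frac{\log B}{\log A}+O(1). \tag{1}$$
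The $O(1)$ may be replaced by $o(1)$ as $A\to\infty$.

**Burgess's bound** ([B2]; see also [IK, Chapter 12]). Let $\psi$ be primitive to a cubefree modulus $q>1$, and let $I$ be a set of at most $x$ consecutive integers. For every integer $r\ge2$ and every $\tau>0$,
$$\sum_{n\in I}\psi(n)\ll_{r,\tau}x^{1-1/r}q^{\frac{r+1}{4r^2}+\tau}. \tag{2}$$

For Theorem 2 only, we also use **Dickman's theorem** [MV, Theorem 7.2]. For fixed $u\ge1$, the number of $n\le x$ with no prime factor exceeding $x^{1/u}$ is $(\rho(u)+o(1))x$ as $x\to\infty$.

## 2. Resetting the small primes

Let $m\ge3$ and $L=\log m$. Fix $\frac14<\alpha<\beta$ and a smooth function $W\ge0$ supported in $[\alpha,\beta]$ with $\int W=1$. For an arithmetic function $a$ with $|a|\le1$, put
$$M_a(u)=m^{-u}\sum_{n\le m^u}a(n),\qquad \langle a\rangle=\int W(u)M_a(u)\,du .$$
Thus $\langle a\rangle$ is an average of ordinary mean values of $a$, over lengths between $m^\alpha$ and $m^\beta$.

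Implied constants may depend on the fixed parameters, but never on $m$, $y$, or the arithmetic functions involved. The notation $o(1)$ refers to $m\to\infty$, with the same uniformity.

If $g$ is completely multiplicative, let $g_y$ be the completely multiplicative function with
$$g_y(p)=1\quad(p\le y),\qquad g_y(p)=g(p)\quad(p>y).$$

**Lemma 3.** *Let $g$ be completely multiplicative with $|g|\le1$, and let $y\le m$. Put*
$$E=\{p\le y:g(p)\ne1\},\qquad \theta=\frac1L\sum_{p\in E}\frac{\log p}{p-1}.$$
*Then*
$$|\langle g_y\rangle|\ll L^2|\langle g\rangle|+\theta .$$

*Proof.* For real $\xi$, write $z=1+i\xi$ and $s=1+z/L$. For $|a|\le1$, termwise integration gives
$$\widehat M_a(z):=\int_0^\infty M_a(u)e^{-zu}\,du=\frac1{L+z}\sum_{n\ge1}\frac{a(n)}{n^s}.$$
Since $|M_a|\le1$, we have $|\widehat M_a(z)|\le1$.

Fourier inversion for $e^uW(u)$ gives $W(u)=\int_{\mathbf R}w(\xi)e^{-zu}\,d\xi$. Here $w$ depends only on $W$ and decays faster than any power of $|\xi|$. By Fubini's theorem,
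$$\langle a\rangle=\int_{\mathbf R}w(\xi)\widehat M_a(z)\,d\xi .$$

The Euler products of $g$ and $g_y$ differ only at the primes of $E$. Hence $\widehat M_g(z)=H(s)\widehat M_{g_y}(z)$, where
$$H(s)=\prod_{p\in E}\frac{1-p^{-s}}{1-g(p)p^{-s}}=e^{h(s)},\qquad h(s)=\sum_{p\in E}\sum_{j\ge1}\frac{g(p)^j-1}{j\,p^{js}} .$$
It follows that
$$\left|\frac{\langle g\rangle}{H(1)}-\langle g_y\rangle\right|\le\int_{\mathbf R}|w(\xi)|\left|\frac{H(s)}{H(1)}-1\right|d\xi. \tag{3}$$

By (1), $|h(1)|\le2\sum_{p\le m}1/(p-1)\le2\log L+O(1)$. So $1/|H(1)|\ll L^2$, and it remains to show that the right side of (3) is $O(\theta)$.

When $\operatorname{Re}v\ge0$, we have $|e^{-v}-1|\le\min(2,|v|)$. Take $v=jz(\log p)/L$ and sum over $j$ and $p$. This gives
$$\Delta:=|h(s)-h(1)|\le2\sum_{p\in E}\frac1{p-1}\min\left(2,\frac{|z|\log p}{L}\right).$$
The second entry of the minimum gives $\Delta\le2\theta|z|$. Alternatively, splitting the sum at $m^{1/|z|}$ and applying (1) gives
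$$\Delta\le\frac{2|z|}{L}\sum_{p\le m^{1/|z|}}\frac{\log p}{p-1}+4\sum_{m^{1/|z|}<p\le m}\frac1{p-1}\le4\log|z|+O(1).$$
Using the first bound for $\Delta$ and the second for $e^\Delta$, we obtain
$$\left|\frac{H(s)}{H(1)}-1\right|\le\Delta e^\Delta\ll\theta|z|^5 .$$
Since $\int|w(\xi)|\,|1+i\xi|^5\,d\xi<\infty$, the lemma follows. ∎

The point of (3) is that the error is measured relative to $H(1)$, which can be as small as about $L^{-2}$. This relative estimate is what replaces the sieve.

## 3. Applying Burgess's bound

Fix $K\ge2$. Call a nonprincipal character *admissible* if its order is prime or at most $K$. Theorem 1 needs only prime orders. Bounded orders are included for Theorem 2.

The next lemma is known (compare [N, Theorem 1.6] and [HB, Lemma 2.4]). We derive it from (2), using the fact that an admissible character has an almost cubefree conductor.

**Lemma 4.** *There is $\eta=\eta(\alpha)>0$ such that $\langle\psi\rangle\ll m^{-\eta}$ for every admissible primitive character $\psi$ of conductor $q\le m$.*

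*Proof.* Let $k$ be the order of $\psi$. Suppose $p^t\parallel q$ and $p^v\parallel k$. For odd $p$, every unit congruent to $1$ modulo $p^{v+1}$ is a $k$th power modulo $p^t$. For $p=2$, the same holds with $2^{v+2}$ in place of $p^{v+1}$. Since $\psi$ is trivial on $k$th powers of units, primitivity forces $t\le v+1$ for odd $p$, and $t\le v+2$ for $p=2$.

Write $q=q_1q_2$, where $q_1$ is the product of the $p^t\parallel q$ with $t\ge3$. Then $q_2$ is cubefree and coprime to $q_1$. The bounds on $t$ show that $q_1\mid k^3$, and that $q_1\mid8$ if $k$ is prime. Thus $q_1\le K^3$.

Factor $\psi=\psi_1\psi_2$, with $\psi_i$ primitive modulo $q_i$. Fix an integer $r\ge2$ with $1/r\le\alpha-\frac14$, and put $\eta=1/(2r^2)$. It suffices to show that $\sum_{n\le x}\psi(n)\ll xm^{-\eta}$ for $x\ge m^\alpha$.

If $q_2=1$, the sum has modulus at most $K^3$, and we are done. Otherwise split it into classes $b$ modulo $q_1$. With $q_1\overline{q_1}\equiv1\pmod{q_2}$, we have
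$$\psi(q_1j+b)=\psi_1(b)\,\psi_2(q_1)\,\psi_2(j+b\overline{q_1}).$$
Apply (2) to each class, with $\tau=1/(4r^2)$. This gives
$$\sum_{n\le x}\psi(n)\ll x^{1-1/r}m^{\frac1{4r}+\frac1{2r^2}}\le xm^{-\eta}.\qquad∎$$

**Corollary 5.** *Fix $c>0$. There is $\kappa>0$ such that the following holds for all large $m$. Let $\chi$ be an admissible character modulo $m$, induced by the primitive character $\psi$. Suppose that $y\le m$ and $|\langle\psi_y\rangle|\ge c$. Then the set $P$ of prime nonresidues of $\chi$ up to $y$ satisfies*
$$\sum_{p\in P}\frac{\log p}{p}\gg L\qquad\text{and}\qquad |P|>m^\kappa .$$

*Proof.* Lemmas 3 and 4, with $g=\psi$, give $c\ll L^2m^{-\eta}+\theta$. So $\theta\gg1$ for large $m$.

Any set $S$ of $N$ primes satisfies
$$\sum_{p\in S}\frac{\log p}{p-1}\ll\log(N+2). \tag{4}$$
Indeed, (1) handles the primes up to $N+2$, and each larger prime contributes at most $\log(N+2)/(N+1)$.

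Every prime of $E$ lies in $P$ or divides $m$. By (4), the $O(L)$ prime divisors of $m$ contribute only $O(\log L)$ to $\theta L$. Therefore
$$L\ll\sum_{p\in P}\frac{\log p}{p-1}\ll\log(|P|+2),$$
which gives both claims. ∎

## 4. Proof of Theorem 1

Some power of $\chi$ has prime order, and every nonresidue of that power is a nonresidue of $\chi$. So we may assume that $\chi$ has prime order, and we take $K=2$. Let $\psi$ be the primitive character inducing $\chi$.

Put $\gamma=\frac1{4\sqrt e}+\varepsilon$ and $y=m^\gamma$. By decreasing $\varepsilon$, we may assume that $\gamma<\frac14$. Choose
$$\tfrac14<\alpha<\beta<\gamma\sqrt e .$$

We have $\psi_y(n)=1$ unless $n$ has a prime factor exceeding $y$, and $\operatorname{Re}\psi_y(n)\ge-1$ always. So, uniformly for $u\in[\alpha,\beta]$, (1) gives
$$\operatorname{Re}M_{\psi_y}(u)\ge1-m^{-u}-2\sum_{y<p\le m^\beta}\frac1p\ge1-2\log\frac\beta\gamma-o(1).$$
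The constant $1-2\log(\beta/\gamma)$ is positive, because $\beta/\gamma<\sqrt e$. Averaging against $W$ gives $|\langle\psi_y\rangle|\gg_\varepsilon1$ for large $m$. Corollary 5 now proves the theorem. ∎

## 5. Proof of Theorem 2

Put $\gamma=\frac1{4u_{k_0}}+\varepsilon$ and $y=m^\gamma$. Again we may assume that $\gamma<\frac14$. Choose $\frac14<\alpha<\beta<\gamma u_{k_0}$, so that
$$c_0:=\rho(\beta/\gamma)-1/k_0>0 .$$

Let $k$ be the index of $U$, and let $d$ be the least divisor of $k$ with $d\ge k_0$. Either $d$ is prime, or it is a product of two integers smaller than $k_0$. The characters trivial on $U$ form an abelian group of order $k$, which has a subgroup $X$ of order $d$. Every nonprincipal member of $X$ is admissible with $K=k_0^2$.

Write $\chi^*$ for the primitive character inducing $\chi$. For the principal character, this is the constant function $1$. Put
$$F(n)=\frac1d\sum_{\chi\in X}(\chi^*)_y(n)=\frac1d\sum_{\chi\in X}\chi^*(n'),$$
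where $n'$ is the largest divisor of $n$ with no prime factor up to $y$.

Always $|F(n)|\le1$. If $(n',m)=1$, then $F(n)\in\{0,1\}$ by orthogonality, and $F(n)=1$ if $n'=1$. The number of $n\le x$ with $(n',m)>1$ is at most
$$\sum_{p\mid m,\ p>y}\frac xp\ll\frac{xL}{y}=o(x).$$

For $x=m^u$ with $u\in[\alpha,\beta]$, we have $y\ge x^{\gamma/\beta}$. Dickman's theorem therefore gives $\operatorname{Re}M_F(u)\ge\rho(\beta/\gamma)-o(1)$ uniformly in $u$. Hence
$$\frac1d\sum_{\chi\in X}\operatorname{Re}\langle(\chi^*)_y\rangle\ge\rho(\beta/\gamma)-o(1).$$

The principal character contributes at most $1/d\le1/k_0$ to the left side. So for large $m$, some nonprincipal $\chi\in X$ has $|\langle(\chi^*)_y\rangle|\ge c_0/2$. By Corollary 5, this $\chi$ has more than $m^\kappa$ prime nonresidues up to $y$, with $\kappa=\kappa(\varepsilon,k_0)>0$. These primes do not divide $m$, and they lie outside $U$ because $\chi$ is trivial on $U$. ∎
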